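\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\Sch}{\mathfrak{S}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\flag}{\Fl(n;\mathbf{r})}

\title[Exterior powers and quantum hooks]{Exterior powers, quantum hooks, and the Pl\"ucker coordinate mirror of a flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Kalashnikov proved that the derivatives of the Pl\"ucker coordinate mirror of a type A flag variety give relations in quantum cohomology. The main step is their quantum hook theorem, which evaluates certain wide Schur polynomials either as zero or as a monomial in the quantum parameters times a Schubert class. We give a short proof of both results. The recursion presenting the quantum cohomology ring is a Euclidean algorithm, and it yields an identity between two wedge products of polynomials. Both cases of the quantum hook theorem are coefficients of this identity.
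\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Mirror symmetry attaches to a Fano variety a superpotential, whose critical point equations should be relations in quantum cohomology. For type A flag varieties, both sides of this prediction can be written down explicitly.

Laurent polynomial superpotentials were proposed by Eguchi--Hori--Xiong \cite{EHX} for Grassmannians, by Givental \cite{Giv} for complete flags, and by Batyrev--Ciocan-Fontanine--Kim--van Straten \cite{BCKS} for partial flags. We call them EHX mirrors. Rietsch \cite{R06} embedded their critical loci in the Peterson variety. Marsh--Rietsch \cite{MR} extended the EHX mirror of a Grassmannian to a function of Pl\"ucker coordinates, and Kalashnikov \cite{K} did the same for flag varieties. (A different Pl\"ucker coordinate mirror is studied in \cite{LRYZ}.) Chen--Kalashnikov \cite{CK} then showed that the derivatives of Kalashnikov's mirror give quantum relations. This paper gives a simpler proof of their theorem.

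Fix $n=r_0>r_1>\dots>r_\rho>r_{\rho+1}=0$. Let $\flag$ be the variety of successive quotients of $\CC^n$ of dimensions $r_1,\dots,r_\rho$, and let $\QH$ be its quantum cohomology ring, with parameters $q_1,\dots,q_\rho$. For $1\le i\le\rho+1$ put
\[ d_i:=r_{i-1}-r_i,\qquad Q_i:=q_1\cdots q_{i-1}. \]
We write $j\times k$ for the partition with $j$ rows of length $k$, and $\lambda'$ for the transpose of $\lambda$. The mirror $W_P$ is a rational function on $Y=\prod_{i=1}^\rho\Gr(r_{i-1},r_i)$, which has Pl\"ucker coordinates $p^i_\lambda$ for $\lambda\subseteq r_i\times d_i$. The \emph{Schubert map} $F$ of \cite{CK} sends the rectangular Pl\"ucker coordinates to ratios of Schubert classes; it is recalled in Definition \ref{def:F}.

\begin{theorem}[Chen--Kalashnikov]\label{thm:A}
Let $C$ be any choice of clusters for the factors of $Y$, and let $W_C$ be the expansion of $W_P$ in $C$. Then for every $p\in C$,
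\[ F\Big(\frac{\partial W_C}{\partial p}\Big)=0 \]
in quantum cohomology, localized at the denominators of $F$ in this chart.
\end{theorem}

Most of the work lies in a second theorem, about Schubert calculus alone. For a partition $\lambda$ of width $b$, let
\begin{equation}\label{eq:schur}
 s^1_\lambda:=\det\big(e^q_{\lambda'_\alpha-\alpha+\beta}(r_1)\big)_{1\le\alpha,\beta\le b}\in\QH,
\end{equation}
where the $e^q_a(r_1)$ are quantum elementary polynomials. Each $1\le b\le n$ can be written uniquely as
\begin{equation}\label{eq:b}
 b=d_1+\dots+d_{i-1}+k=n-r_{i-1}+k,\qquad 1\le i\le \rho+1,\quad 1\le k\le d_i.
\end{equation}
The \emph{quantum hook} $H_b$ has $k$ columns of height $r_1-r_i$, followed by $b-k$ columns of height $r_1-n+b$. It contains the rectangle $R_b:=\max(r_1-n+b,0)\times b$. Set
\[ q^{H_b}:=Q_1^{d_1}\cdots Q_{i-1}^{d_{i-1}}Q_i^{k},\qquad q^{H_0}:=1, \]
so that $q^{H_b}=Q_i\,q^{H_{b-1}}$.

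Suppose that $\lambda\subseteq r_1\times n$ has width $b$ and contains $H_b$. Cut $\lambda/H_b$, from right to left, into groups of $d_1,\dots,d_{i-1},k$ columns. These groups are partitions $\mu^1,\dots,\mu^i$. Put $\mu^l=\varnothing$ for $l>i$, and $\vec\mu=(\mu^1,\dots,\mu^\rho)$. If $i=\rho+1$, the omitted group $\mu^{\rho+1}$ is empty.

\begin{theorem}[Chen--Kalashnikov]\label{thm:B}
Let $\lambda\subseteq r_1\times n$ be a partition of width $b\ge1$.
\begin{enumerate}
\item[(a)] If $H_b\subseteq\lambda$, then $s^1_\lambda=q^{H_b}\sigma_{\vec\mu}$ in $\QH$.
\item[(b)] If $R_b\subseteq\lambda$ and $H_b\not\subseteq\lambda$, then $s^1_\lambda=0$ in $\QH$.
\end{enumerate}
\end{theorem}

The proof in \cite[\S\S5--6]{CK} treats one partition at a time. It expands $s^1_\lambda$ over auxiliary partitions of smaller width, reassembles the terms into a determinant, and compares that determinant with another using a column permutation and a transition matrix. Part (b) takes a second induction, with several cases. We treat all partitions of width $b$ together. Those containing $R_b$ index the coordinates of
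\[ P_1\wedge yP_1\wedge\dots\wedge y^{b-1}P_1\ \in\ {\textstyle\bigwedge^b}\big(\QH[y]/(y^n)\big),\qquad P_1=\sum_a e^q_a(r_1)\,y^{r_1-a}, \]
and the coordinates are the $s^1_\lambda$. A triangular substitution, Proposition \ref{prop:wedge}, extracts the factor $q^{H_b}$ from this vector. What remains has minors of a unitriangular matrix as its coordinates. Part (b) is the vanishing of the minors on the wrong side of the diagonal, and part (a) says that the others are Schubert classes.

The deduction of Theorem \ref{thm:A} from Theorem \ref{thm:B} keeps the plan of \cite{CK}: the labels of the ladder quiver become ratios of rectangular Schur polynomials, and the arrows missing from the quiver contribute zero. In place of the Marsh--Rietsch mirror theorem we use the Desnanot--Jacobi identity, as Chen--Kalashnikov have recently done for Grassmannians \cite[Lemma 2.6, Proposition 4.2]{CK2}. One application of the chain rule replaces the induction on mutations in both papers. The shortest earlier route to Theorem \ref{thm:A} that we know of is to combine \cite{CK} with that computation from \cite{CK2}. It still requires the original proof of Theorem \ref{thm:B}, and replacing this proof is our main contribution.

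The tools are classical. Reducing a Sylvester-type determinant along a Euclidean algorithm is the method of subresultants \cite{BT}. The almost triangular operator in Proposition \ref{prop:wedge} is a version of the matrix of Astashkevich--Sadov and Kim \cite{AS,Kim}; see also \cite[\S4]{R03}. For Grassmannians, exterior powers are a familiar route to the rim-hook rule; see \cite{AN}.

No result of \cite{CK} or \cite{CK2} is assumed. From quantum cohomology we use only the standard presentation and Giambelli formula. These are stated in \S\ref{sec:qh}, where we also prove the determinantal formula that we need. The mirror is described in \S\ref{sec:mirror}. We deduce Theorem \ref{thm:A} from Theorem \ref{thm:B} in \S\ref{sec:A}, prove the wedge identity in \S\ref{sec:wedge}, and read off Theorem \ref{thm:B} in \S\ref{sec:B}.

\section{Quantum Schubert calculus on flag varieties}\label{sec:qh}

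\subsection{Permutations and tuples of partitions}

The \emph{code} of $w\in S_n$ is the sequence
\[ \gamma_f:=\#\{g\le f: w(g)>w(f+1)\},\qquad 0\le f<n. \]
Each sequence with $0\le\gamma_f\le f$ is the code of exactly one $w$, and its sum is the length $\ell(w)$. We have $w(f)>w(f+1)$ if and only if $\gamma_f>\gamma_{f-1}$. In that case, exchanging $w(f)$ and $w(f+1)$ changes $(\gamma_{f-1},\gamma_f)$ to $(\gamma_f-1,\gamma_{f-1})$.

The Schubert class $\sigma_{\vec\mu}$ of a tuple with $\mu^l\subseteq r_l\times d_l$ is the class of the permutation $w_{\vec\mu}=w^1\cdots w^\rho$. Here $w^l\in S_{r_{l-1}}$ has no descent outside $r_l$, and $\mu^l=(w^l(r_l)-r_l,\dots,w^l(1)-1)$. Put $\mu^{\rho+1}=\varnothing$ and $w^{\rho+1}=\mathrm{id}$. The code of $w_{\vec\mu}$ lists the column heights of the tuple:
\begin{equation}\label{eq:code}
 \gamma_{r_l+t-1}=(\mu^l)'_t\qquad(1\le l\le\rho+1,\ 1\le t\le d_l).
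\end{equation}
Indeed, $w^{l+1}\cdots w^\rho$ lies in $S_{r_l}$ and $w^1\cdots w^{l-1}$ is increasing on $\{1,\dots,r_{l-1}\}$, so these entries can be computed from $w^l$ alone. For $g\le r_l$, we have $w^l(g)>w^l(r_l+t)$ exactly when $w^l(g)-g\ge t$.

Let $\partial_f$ be the divided difference in $x_f,x_{f+1}$, for $1\le f<n$. The Schubert polynomial $\Sch_w\in\ZZ[x_1,\dots,x_{n-1}]$ is homogeneous of degree $\ell(w)$, with $\Sch_{\mathrm{id}}=1$. It satisfies $\partial_f\Sch_w=\Sch_{w\cdot(f,f+1)}$ if $w(f)>w(f+1)$, and $\partial_f\Sch_w=0$ otherwise \cite{Mac}. We write $e_a(f)$ for the elementary symmetric polynomial $e_a(x_1,\dots,x_f)$.

\subsection{The quantum cohomology ring}

The ring $\QH$ is a free $\ZZ[q_1,\dots,q_\rho]$-module on the Schubert classes. For $1\le l\le\rho+1$, it contains the classes $e^q_a(r_l)$ of the quantum elementary polynomials. These equal $1$ for $a=0$ and vanish unless $0\le a\le r_l$. Form the monic polynomials
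\[ P_0:=y^n,\qquad P_l:=\sum_a e^q_a(r_l)\,y^{r_l-a}\in\QH[y]\quad(1\le l\le\rho+1). \]
We use the following two facts. Both can be found in \cite[\S\S3.3--3.4]{Buch}.

\smallskip
\noindent\emph{Presentation} \cite{AS,Kim,CF}. For $1\le l\le\rho$, there is a monic $A_l\in\QH[y]$ of degree $d_l$ such that
\begin{equation}\label{eq:euclid}
 A_lP_l=P_{l-1}+(-1)^{d_l}q_lP_{l+1}.
\end{equation}
Coefficient by coefficient, this is the recursion defining the quantum elementary polynomials. The choice $P_0=y^n$ records the relations $e^q_a(n)=0$ for $a>0$.

\smallskip
\noindent\emph{Quantum Giambelli formula} \cite{CF}. Suppose that $\Sch_{w_{\vec\mu}}$ is written as an integer combination of products of the $e_a(r_l)$, and that for each $l$ every product has at most $d_l$ factors of the form $e_a(r_l)$. Then replacing each $e_a(r_l)$ by $e^q_a(r_l)$ gives $\sigma_{\vec\mu}\in\QH$.

\subsection{Determinantal formulas}

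Fix integers $0\le f_1<\dots<f_b<n$ and $0\le m_1<\dots<m_b<n$.

\begin{rem}\label{rem:zero}
Consider a $b\times b$ matrix whose $(\alpha,\beta)$ entry vanishes whenever $m_\alpha>f_\beta$. If $m_t>f_t$ for some $t$, then its first $t$ columns are supported in its first $t-1$ rows, so its determinant is zero.
\end{rem}

The next lemma is the formula of Billey--Jockusch--Stanley \cite{BJS} for 321-avoiding permutations. When stated in terms of codes it has a short direct proof. See \cite{HJLM} for more general determinants of this kind.

\begin{lem}\label{lem:det}
Suppose that $m_t\le f_t$ for all $t$. Let $w\in S_n$ have code entries $\gamma_{f_t}=f_t-m_t$, with all other entries zero. Then $D:=\det\big(e_{f_\beta-m_\alpha}(f_\beta)\big)$ equals $\Sch_w$.
\end{lem}

\begin{proof}
We use induction on $\ell(w)=\sum_t(f_t-m_t)$. If $\ell(w)=0$, the matrix is unitriangular and $D=1$.

Let $\ell(w)>0$ and $1\le f<n$. The polynomial $e_a(g)$ is symmetric in $x_f,x_{f+1}$ for $g\ne f$, and $\partial_fe_a(f)=e_{a-1}(f-1)$. So $\partial_fD=0$ if $f$ is not one of the $f_t$. If $f=f_t$, then $\partial_fD$ is the determinant with $f_t$ lowered by one. This vanishes if $f_{t-1}=f_t-1$, since two columns agree, and if $m_t=f_t$, by Remark \ref{rem:zero}. In these three cases $\gamma_f\le\gamma_{f-1}$, so $\partial_f\Sch_w=0$ too. In the remaining case $\gamma_{f-1}=0<\gamma_f$, and by induction $\partial_fD=\Sch_{w\cdot(f,f+1)}=\partial_f\Sch_w$.

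Hence $D-\Sch_w$ is symmetric in $x_1,\dots,x_n$. It does not involve $x_n$ and is homogeneous of positive degree, so it is zero.
\end{proof}

Let $V:=\QH[y]/(y^n)$, a free $\QH$-module with basis $1,y,\dots,y^{n-1}$. For $0\le f<n$, define a monic polynomial of degree $f$ by
\[ N_f:=y^{f-r_l}P_l=\sum_m e^q_{f-m}(r_l)\,y^m,\qquad\text{where } r_l\le f<r_{l-1}. \]

\begin{prop}\label{prop:minor}
Suppose that $\{f_1,\dots,f_b\}$ meets each interval $[r_l,r_{l-1})$ in an initial segment, possibly empty. Let $\Delta$ be the coefficient of $y^{m_1}\wedge\dots\wedge y^{m_b}$ in $N_{f_1}\wedge\dots\wedge N_{f_b}\in\bigwedge^bV$. If $m_t>f_t$ for some $t$, then $\Delta=0$. Otherwise $\Delta=\sigma_{\vec\mu}$, where the column heights of $\mu^l$ are the numbers $f_t-m_t$ with $f_t\in[r_l,r_{l-1})$.
\end{prop}

\begin{proof}
The first claim is Remark \ref{rem:zero}. In the second case, the numbers $f_t-m_t$ belonging to $[r_l,r_{l-1})$ weakly decrease and are at most $r_l$. So they define a partition $\mu^l\subseteq r_l\times d_l$, and $D=\Sch_{w_{\vec\mu}}$ by Lemma \ref{lem:det} and \eqref{eq:code}.

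Column $\beta$ of $D$ consists of coefficients of $\prod_{g\le f_\beta}(y+x_g)$. If $f_\beta\in[r_l,r_{l-1})$, this product is $\prod_{g\le r_l}(y+x_g)$ times a monic polynomial of degree $f_\beta-r_l$. By the hypothesis on initial segments, unitriangular column operations replace that monic factor by $y^{f_\beta-r_l}$. The entries of the column become $e_{f_\beta-m_\alpha}(r_l)$. At most $d_l$ columns belong to a given $l$, so the quantum Giambelli formula applies and gives $\sigma_{\vec\mu}=\Delta$.
\end{proof}

\section{Cluster charts and superpotentials}\label{sec:mirror}

\subsection{Cluster charts}

As in \cite{MR,K}, we normalize $p^i_\varnothing=1$. By a \emph{cluster} on $Y$ we mean the union of one cluster for each Grassmannian factor. We need only these facts \cite{Scott,FZ}: a cluster is an algebraically independent set generating the function field of $Y$; the $p^i_{j\times k}$ with $j,k\ge1$ form a cluster; and the elements of any cluster are Laurent polynomials in those of any other.

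\subsection{Superpotentials of flag varieties}

The Pl\"ucker coordinate mirror is defined in \cite[\S4]{K} from the quantum Pieri products listed in \cite[\S3]{K}. Written out, with $p^{\rho+1}_\varnothing:=1$, it is
\begin{equation}\label{eq:WP}
 W_P=\sum_{i=1}^\rho\Bigg(p^i_{1\times1}
 +\sum_{k=1}^{d_i-1}\frac{p^i_{(k+1,k^{r_i-1})}}{p^i_{r_i\times k}}
 +\sum_{j=1}^{r_i-1}\frac{p^i_{(d_i^{\,j},1)}}{p^i_{j\times d_i}}
 +q_i\sum_{j=d_{i+1}}^{r_i}\frac{p^i_{(j-1)\times(d_i-1)}\,p^{i+1}_{(j-d_{i+1})\times1}}{p^i_{j\times d_i}}\Bigg).
\end{equation}

To describe the ladder quiver, write $(i;j,k)$ for the position in row $a$ and column $b$, where
\[ (a,b)=(r_1-r_i+j,\ n-r_{i-1}+k). \]
The \emph{internal} vertices are the $(i;j,k)$ with $1\le i\le\rho$, $1\le j\le r_i$ and $1\le k\le d_i$. The \emph{external} vertices are the $(i;0,1)$ with $1\le i\le\rho+1$. There are arrows $(a,b)\to(a+1,b)$ and $(a,b)\to(a,b+1)$ whenever both ends are vertices. The vertices carry the labels
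\[ z_{(i;j,k)}:=Q_i\,\frac{p^i_{j\times k}}{p^i_{(j-1)\times(k-1)}}\quad\text{(internal)},\qquad z_{(i;0,1)}:=Q_i\quad\text{(external)}. \]
The \emph{weight} of an arrow $v\to v'$ is $z_{v'}/z_v$, and the EHX mirror is the sum of the weights.

\begin{eg}
For $\Fl(4;2,1)$ the labeled quiver is
\[
\begin{array}{ccccccc}
1\\
\downarrow\\
p^1_{1\times1}&\to&p^1_{1\times2}&\to&q_1\\
\downarrow&&\downarrow&&\downarrow\\
p^1_{2\times1}&\to&p^1_{2\times2}/p^1_{1\times1}&\to&q_1p^2_{1\times1}&\to&q_1q_2.
\end{array}
\]
\end{eg}

\begin{prop}[\cite{MR,K}]\label{prop:ladder}
The function $W_P$ is the sum of the weights of all arrows.
\end{prop}

\begin{proof}
We recall the argument. The arrow leaving $(i;0,1)$ gives the first term of \eqref{eq:WP}, and the arrows $(i;j,d_i)\to(i+1;j-d_{i+1},1)$ give the last sum. For $k<d_i$, a three-term Pl\"ucker relation rewrites the weight of $(i;j,k)\to(i;j,k+1)$ as
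\[ \frac{p^i_{j\times(k+1)}\,p^i_{(j-1)\times(k-1)}}{p^i_{j\times k}\,p^i_{(j-1)\times k}}
 =\frac{p^i_{(k+1,k^{j-1})}}{p^i_{j\times k}}-\frac{p^i_{(k+1,k^{j-2})}}{p^i_{(j-1)\times k}}, \]
with the last term omitted when $j=1$. Summing over $j$ gives the $k$th term of the sum over $k$ in \eqref{eq:WP}. The transposed computation, for the vertical arrows, gives the remaining sum.
\end{proof}

\section{Quantum relations from the mirror}\label{sec:A}

In this section we assume Theorem \ref{thm:B}, whose proof depends only on \S\ref{sec:qh} and \S\ref{sec:wedge}. For $1\le i\le\rho+1$, $0\le j\le r_i$ and $0\le k\le d_i$, consider the rectangular Schubert class
\[ \tau^i_{j,k}:=\sigma_{(c\times d_1,\ \dots,\ c\times d_{i-1},\ j\times k,\ \varnothing,\ \dots)},\qquad c:=d_i+j-k. \]
Let $\widetilde{\QH}$ be the localization of $\QH\otimes\CC$ at these classes.

\begin{mydef}[\cite{CK}]\label{def:F}
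The \emph{Schubert map} is the homomorphism of $\CC[q_1,\dots,q_\rho]$-algebras from the Laurent polynomial ring in the rectangular Pl\"ucker coordinates to $\widetilde{\QH}$ given by
\[ F(p^i_{j\times k})=\tau^i_{j,k}\big/\tau^i_{j-h,k-h},\qquad h=\min(j,k). \]
Thus the denominator is obtained from the numerator by replacing $j\times k$ with $\varnothing$.
\end{mydef}

To apply $F$ to Laurent polynomials in a cluster $C$, one inverts each $p\in C$ in the source and each $F(p)$ in the target. We write $F\colon B_C\to\widetilde{\QH}_C$ for the resulting map. Theorem \ref{thm:A} is an identity in $\widetilde{\QH}_C$; this further localization is implicit in \cite{CK}. Since $\QH$ is free over $\ZZ[q_1,\dots,q_\rho]$, the $q_i$ are nonzerodivisors in all of these rings. We may therefore invert them too, and we do so for the rest of this section.

For $a\in\ZZ$ and $b\ge1$, set
\[ T_{a,b}:=\det\big(e^q_{a-\alpha+\beta}(r_1)\big)_{1\le\alpha,\beta\le b},\qquad T_{a,0}:=1,\qquad T_{a,-1}:=0. \]
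For $b\ge1$, this is $s^1_{a\times b}$ if $1\le a\le r_1$, it is $1$ if $a=0$, and it is $0$ otherwise. The Desnanot--Jacobi identity for the Toeplitz matrix defining $T_{a,b+1}$ reads
\begin{equation}\label{eq:DJ}
 T_{a-1,b}\,T_{a+1,b}+T_{a,b-1}\,T_{a,b+1}=T_{a,b}^2\qquad(a\in\ZZ,\ b\ge0),
\end{equation}
where the case $b=0$ holds by our conventions.

\begin{prop}\label{prop:rect}
Let $(a,b)=(i;j,k)$, with $1\le i\le\rho+1$.
\begin{enumerate}
\item[(i)] If $0\le j\le r_i$ and $0\le k\le d_i$, then $T_{a,b}=q^{H_b}\tau^i_{j,k}$, which is a unit.
\item[(ii)] If $k\ge1$ and $k-d_i\le j<0$, then $T_{a,b}=0$.
\item[(iii)] If $(a,b)$ is a vertex, then $F(z_{(a,b)})=T_{a,b}/T_{a-1,b-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $a\le0$ or $b=0$ in (i) or (ii), then $i=1$ and the claim is immediate. Otherwise, for $k\ge1$, they are parts (a) and (b) of Theorem \ref{thm:B} for $\lambda=a\times b$, because $a$ exceeds the two column heights of $H_b$ by $j$ and $d_i+j-k$. The case $k=0$ of (i) follows, since $(i;j,0)=(i-1;j+d_i,d_{i-1})$ and $\tau^i_{j,0}=\tau^{i-1}_{j+d_i,d_{i-1}}$.

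At an internal vertex, (i) shows that both sides of (iii) equal $Q_i\,\tau^i_{j,k}/\tau^i_{j-1,k-1}$. At $(1;0,1)$ both equal $1$. At $(i;0,1)$ with $i>1$ both equal $Q_i$, since $(a-1,b-1)=(i-1;d_i-1,d_{i-1})$ and $\tau^{i-1}_{d_i-1,d_{i-1}}=\tau^i_{0,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For an internal vertex $v$, let $E_v$ be the total weight of the arrows entering $v$ minus the total weight of those leaving it. By Proposition \ref{prop:ladder} and the chain rule,
\[ \frac{\partial W_C}{\partial p}=\sum_{v\text{ internal}}E_v\cdot\frac1{z_v}\frac{\partial z_v}{\partial p}. \]
All factors lie in $B_C$, because the rectangular coordinates are units of $B_C$ and are Laurent polynomials in $C$. So it suffices to prove that $F(E_v)=0$.

Let $v=(a,b)=(i;j,k)$. By Proposition \ref{prop:rect}(i), the four determinants in
\[ \kappa:=\frac{T_{a,b}\,T_{a-1,b-1}}{T_{a-1,b}\,T_{a,b-1}} \]
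are units. By Proposition \ref{prop:rect}(iii), the weights of the arrows at $v$ have the following images.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l|l}
\text{arrow}&F(\text{weight})/\kappa&\text{absent exactly when}&\text{in which case}\\ \hline
\text{from above}&T_{a-2,b-1}\,T_{a,b-1}\big/T_{a-1,b-1}^2&j=1,\ k>1&T_{a-2,b-1}=0\\
\text{from the left}&T_{a-1,b-2}\,T_{a-1,b}\big/T_{a-1,b-1}^2&b=1&T_{a-1,b-2}=0\\
\text{downward}&T_{a-1,b}\,T_{a+1,b}\big/T_{a,b}^2&a=r_1&T_{a+1,b}=0\\
\text{to the right}&T_{a,b-1}\,T_{a,b+1}\big/T_{a,b}^2&k=d_i,\ j<d_{i+1}&T_{a,b+1}=0
\end{array}
\]
The middle two vanishings come from the definition of $T$. The first and last are Proposition \ref{prop:rect}(ii) at $(i;-1,k-1)$ and at $(i+1;j-d_{i+1},1)$. So all four expressions may be included in $F(E_v)$, whether or not the arrows are present. The first two sum to $1$ by \eqref{eq:DJ} at $(a-1,b-1)$, and the last two sum to $1$ by \eqref{eq:DJ} at $(a,b)$. Hence $F(E_v)=\kappa-\kappa=0$.
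\end{proof}

\begin{rem}
One can keep the $p^i_\varnothing$ as variables by making $W_C$ homogeneous of degree zero in each factor. Euler's identity then extends the theorem to the derivatives in the $p^i_\varnothing$.
\end{rem}

\section{Quantum hooks and exterior powers}\label{sec:wedge}

Up to scalar factors, \eqref{eq:euclid} is the Euclidean algorithm for $y^n$ and $P_1$. The following identity runs this algorithm inside $\bigwedge^bV$.

\begin{prop}\label{prop:wedge}
Write $b$ as in \eqref{eq:b}, and let $f_1<\dots<f_b$ be the integers in $[r_i,r_i+k)\cup[r_{i-1},n)$. Then
\[ P_1\wedge yP_1\wedge\dots\wedge y^{b-1}P_1=q^{H_b}\,N_{f_1}\wedge\dots\wedge N_{f_b}\qquad\text{in }{\textstyle\bigwedge^b}V. \]
\end{prop}

\begin{proof}
Let $u_1,\dots,u_n\in V$ be the list
\[ P_1,\ yP_1,\ \dots,\ y^{d_1-1}P_1,\quad P_2,\ yP_2,\ \dots,\ y^{d_2-1}P_2,\quad\dots, \]
so that $u_b=y^{k-1}P_i$. Its first $b$ terms are $N_{f_1},\dots,N_{f_b}$ in some order. Let $U_b$ be their span, with $U_0=0$.

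If $k<d_i$, then $yu_b=u_{b+1}$. If $k=d_i$ and $b<n$, then \eqref{eq:euclid} gives
\[ yu_b\equiv A_iP_i\equiv(-1)^{d_i}q_i\,u_{b+1}\pmod{U_b}, \]
because $A_i$ is monic of degree $d_i$, and $P_{i-1}$ is either zero in $V$ or an earlier term of the list. In particular $yU_{b-1}\subseteq U_b$ for all $b$. Starting from $u_1=P_1$ and multiplying repeatedly by $y$, we get
\[ y^{b-1}P_1\equiv(-1)^{d_1+\dots+d_{i-1}}\,Q_i\,u_b\pmod{U_{b-1}}. \]

In the wedge product, we may therefore replace each factor in turn by the corresponding right hand side. Exactly $d_1+\dots+d_{i-1}$ of the terms $u_1,\dots,u_{b-1}$ have larger degree than $u_b$. So sorting the factors by degree cancels all the signs, and the factors $Q_i$ multiply to $q^{H_b}$.
\end{proof}

\begin{eg}
For $\Fl(4;2,1)$ and $b=3$, the identity is
\[ P_1\wedge yP_1\wedge y^2P_1=q_1\,P_2\wedge P_1\wedge yP_1. \]
The coefficients of $y\wedge y^2\wedge y^3$ and of $1\wedge y\wedge y^2$ give $s^1_{(3)}=q_1$ and $s^1_{(3,3)}=q_1\sigma_{((2),(1))}$.
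\end{eg}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In both parts, $\lambda$ contains $R_b$. Let $f_1<\dots<f_b$ be as in Proposition \ref{prop:wedge}. By the definition of $H_b$,
\[ f_t=r_1+t-1-(H_b)'_t. \]
Define an increasing sequence in the same way from $\lambda$:
\[ m_t:=r_1+t-1-\lambda'_t. \]
We have $m_1\ge0$ because $\lambda$ has at most $r_1$ rows, and $m_b<n$ because $R_b\subseteq\lambda$.

Now compare the coefficients of $y^{m_1}\wedge\dots\wedge y^{m_b}$ in Proposition \ref{prop:wedge}. The coefficient of $y^{m_\alpha}$ in $y^{\beta-1}P_1$ is $e^q_{\lambda'_\alpha-\alpha+\beta}(r_1)$, so by \eqref{eq:schur} we obtain
\[ s^1_\lambda=q^{H_b}\Delta, \]
with $\Delta$ as in Proposition \ref{prop:minor}. Note that $f_t-m_t=\lambda'_t-(H_b)'_t$. If $H_b\subseteq\lambda$, these differences are the column heights of $\lambda/H_b$, so $\Delta=\sigma_{\vec\mu}$. This proves (a). If $H_b\not\subseteq\lambda$, one of them is negative, so $\Delta=0$. This proves (b).
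\end{proof}

\begin{eg}
We recover two examples from \cite{CK}. For $\Fl(8;6,4,3)$ and $b=6$, we have $(f_t)=(0,3,4,5,6,7)$. The partition $\lambda=(6,6,6,6,5,3)$ has $(m_t)=(0,1,2,4,5,7)$. The differences, grouped by interval, are $(0\,|\,2\,|\,2,1\,|\,1,0)$, so
\[ s^1_\lambda=q_1^4q_2^2q_3\,\sigma_{((1),(2,1),(1,1))}. \]
The partition $\lambda=(6,6,6,6,3)$ has $m_1=1>f_1$, so $s^1_\lambda=0$.
\end{eg}

\end{document}
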